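# WHICH THINGS CAN BE CONTINUUM MANY? ADDITIVITIES AND COFINALITIES OF YORIOKA IDEALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider eight types of cardinal characteristics parametrised by reals: the four localisation and anti-localisation cardinals, and the additivity, covering, uniformity and cofinality of Yorioka ideals. We determine which sets of types can simultaneously take continuum many values, and the consistency strength in each case. There are exactly three maximal sets, one of which was realised by Cardona, Klausner and Mejía. In particular, there can be continuum many additivities, or continuum many cofinalities, of Yorioka ideals. This answers both parts of a question of those authors.

## 1. Introduction

Cardona, Klausner and Mejía [CKM24] forced continuum many values for each of six types of cardinal characteristics. They asked whether the two remaining types, the additivities and the cofinalities of Yorioka ideals, can take even two values [CKM24, Question 9.2]. We treat all eight types together.

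**Notation 1.1.** "Increasing" means strictly increasing. For $b,h$ defined on an infinite subset of $\omega$, let $\prod b=\prod_n b(n)$ and $\mathcal S(b,h)=\prod_n[b(n)]^{\le h(n)}$. We write $x\in^*\varphi$ ("$\varphi$ localises $x$") if $x(n)\in\varphi(n)$ for almost all $n$, and $x\in^\infty\varphi$ if this holds infinitely often.

**Definition 1.2.**

1. $\mathfrak c^\forall_{b,h}$ is the least size of a set $C\subseteq\mathcal S(b,h)$ such that $\forall x\in\prod b\ \exists\varphi\in C\colon x\in^*\varphi$.
2. $\mathfrak v^\forall_{b,h}$ is the least size of a set $X\subseteq\prod b$ such that $\neg\exists\varphi\in\mathcal S(b,h)\ \forall x\in X\colon x\in^*\varphi$.
3. Using $\in^\infty$ in place of $\in^*$ gives $\mathfrak c^\exists_{b,h}$ and $\mathfrak v^\exists_{b,h}$.
4. Let $f\in\omega^\omega$ be increasing. Call $\sigma\in(2^{<\omega})^\omega$ *$f$-fine* if $\forall j\ \forall^\infty k\colon|\sigma(k)|\ge f(k^j)$. The *Yorioka ideal* $\mathcal I_f$ [Yor02] consists of the subsets of the sets $[\sigma]_\infty=\{x\in2^\omega\mid\exists^\infty k\colon\sigma(k)\subseteq x\}$ with $\sigma$ $f$-fine.

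The eight *types* are the four *slalom types* $\mathfrak c^\forall,\mathfrak c^\exists,\mathfrak v^\forall,\mathfrak v^\exists$, together with add, cov, non and cof of Yorioka ideals.

**Main Theorem.** *For a set $\mathcal T$ of types, let $\Phi(\mathcal T)$ state that every type in $\mathcal T$ takes continuum many values. If $\mathcal T$ includes one of the pairs*
$$\{\mathrm{add},\mathrm{cov}\},\qquad\{\mathrm{non},\mathrm{cof}\},\qquad\{\mathrm{add},\mathrm{cof}\},$$
*then ZFC refutes $\Phi(\mathcal T)$. Otherwise, $\mathrm{ZFC}+\Phi(\mathcal T)$ is equiconsistent with ZFC if $\mathrm{add}\notin\mathcal T$, and with ZFC plus an inaccessible cardinal if $\mathrm{add}\in\mathcal T$.*

Thus the maximal sets consist of the four slalom types together with $\{\mathrm{cov},\mathrm{non}\}$, $\{\mathrm{cov},\mathrm{cof}\}$ or $\{\mathrm{add},\mathrm{non}\}$. The first is the case of [CKM24]. The other two are the extreme cases $\theta=\aleph_1$ and $\theta=\mu$ of the next theorem. Blocks are recalled in Definition 2.1.

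**Theorem 1.3.** *Assume CH. Let $\theta\le\mu=\mu^{\aleph_0}$, with $\theta$ regular and uncountable. Some proper $\aleph_2$-cc poset forces that $\mathfrak c=\mu$, that $\mathfrak b=\mathfrak d=\theta$, and that for every regular uncountable $\kappa\le\mu$ there are a block $\langle d,h,g,b,f,a\rangle$ and an increasing $f'$ such that:*

(I) $\operatorname{add}(\mathcal I_{f'})=\operatorname{non}(\mathcal I_f)=\mathfrak v^\forall_{a,d}=\mathfrak v^\exists_{a,d}=\min\{\kappa,\theta\}$;

(II) $\operatorname{cof}(\mathcal I_{f'})=\operatorname{cov}(\mathcal I_f)=\mathfrak c^\forall_{a,d}=\mathfrak c^\exists_{a,d}=\max\{\kappa,\theta\}$;

(III) $\mathfrak v^\forall_{b,h}=\mathfrak v^\exists_{b,h}=\kappa$ *if $\kappa\ge\theta$, and* $\mathfrak c^\forall_{b,h}=\mathfrak c^\exists_{b,h}=\kappa$ *if $\kappa\le\theta$.*

For the original six types we can dispense with CH and use a ccc poset. We also need just one block for each value, as hoped for in [CKM24, footnote 7].

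**Theorem 1.4.** *Let $\mu=\mu^{\aleph_0}$ be infinite. Some ccc poset forces that $\mathfrak c=\mu$ and that for every regular uncountable $\kappa\le\mu$ there is a block for which $\operatorname{cov}(\mathcal I_f)$, $\operatorname{non}(\mathcal I_f)$ and all slalom cardinals of $(a,d)$ and of $(b,h)$ equal $\kappa$.*

**Motivation.** The separation of many slalom cardinals began with Goldstern and Shelah [GS93] and was continued, among others, in [KS12, BM14]. Many covering and uniformity numbers of Yorioka ideals were obtained in [KO14] and [KM22], respectively. Cardona and Mejía [CM19] separated $\operatorname{add}(\mathcal I_f)$ and $\operatorname{cof}(\mathcal I_f)$ from $\operatorname{add}(\mathcal N)$ and $\operatorname{cof}(\mathcal N)$, but this does not show that they depend on $f$. Indeed, for the analogous approximations of the null-additive ideal, additivity and cofinality do not depend on the parameters [CMR26].

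**Method.** We first express $\operatorname{add}(\mathcal I_f)$ and $\operatorname{cof}(\mathcal I_f)$ exactly in terms of localisation cardinals. We then build an idempotent ultrafilter on the finite approximations to all the generic objects, and force with it using countable supports.

Several ideas are borrowed. Homogenising the high levels while counting the possibilities at low levels is the basic device of [GS93, KS12, CKM24]. Our supports and the properness argument are modelled on extender-based Prikry forcing [GM92, Mer07]. Forcing with idempotent ultrafilters appears in [Eis02, Fer19], and coherent sequences of idempotents appear in [Gow92]. The ultrafilter for Theorem 1.4 is inspired by Canjar's constructions in the Cohen model [Can88].

**Structure of the paper.** Section 2 contains the ZFC results. Section 3 fixes the parameters and the frame. Section 4 develops the finite combinatorics, which Section 5 uses to build the ultrafilter. Section 6 presents the forcing, Section 7 proves the three theorems, and Section 8 discusses consequences and limitations.

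## 2. Blocks and Yorioka Ideals

**Definition 2.1** ([CKM24, Definition 2.11])**.** Let $d,h,g,b,f,a\in\omega^\omega$ be increasing, and let $\langle I_n\rangle$, $\langle J_n\rangle$ be the interval partitions of $\omega$ with $|I_n|=d(n)$ and $|J_n|=g(n)$. These functions form a *block* if, for all $n$:

- $g(n)h(n)<b(n)\le a(n)$ and $d(n)\le h(n)$;
- $k^n\le\max J_n$ and $f(k^n)\le\lfloor\log_2a(n)\rfloor$ for $k\in I_n$;
- $f(k)\ge\sum_{j\le n}h(j)\lceil\log_2b(j)\rceil$ for $k\in J_n$.

**Lemma 2.2.** *Every block satisfies*
$$\mathfrak v^\forall_{a,d}\le\mathfrak v^\forall_{b,h}\le\operatorname{cov}(\mathcal I_f)\le\mathfrak c^\exists_{a,d}\le\mathfrak c^\forall_{a,d},\qquad
\mathfrak v^\forall_{a,d}\le\mathfrak v^\exists_{a,d}\le\operatorname{non}(\mathcal I_f)\le\mathfrak c^\forall_{b,h}\le\mathfrak c^\forall_{a,d}.$$
*If moreover $2^b\le a$ and $dh<b$, then $\mathfrak v^\forall_{a,d}\le\mathfrak c^\exists_{b,h}\le\mathfrak c^\forall_{b,h}$ and $\mathfrak v^\forall_{b,h}\le\mathfrak v^\exists_{b,h}\le\mathfrak c^\forall_{a,d}$.*

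*Proof.* The display is [CKM24, Lemma 2.12]. For the rest, code members of $\mathcal S(b,h)$ by members of $\prod a$. At $n$, a slalom $\psi\in\mathcal S(a,d)$ contains codes for at most $d(n)$ sets of size $\le h(n)$. Choose $x(n)<b(n)$ outside their union. Then $x\notin^\infty\varphi$ whenever $\psi$ localises the code of $\varphi$. This gives the two non-trivial inequalities. □

Fix infinite cardinals $\lambda,\lambda'$. Call $(b,h)$ *$(\lambda,\lambda')$-tame*, or just *tame*, if $\mathfrak v^\forall_{b,h}\ge\lambda$ and $\mathfrak c^\forall_{b,h}\le\lambda'$. Rules like the following go back to [GS93].

**Lemma 2.3.**

(a) *Suppose $(b',h')$ is tame and $\iota\colon\operatorname{dom}b\to\operatorname{dom}b'$ is finite-to-one. If $\prod_{\iota(k)=l}b(k)\le b'(l)$ and $h'(\iota(k))\le h(k)$ for almost all $l$ and $k$, then $(b,h)$ is tame.*

(b) *If $(b,b')$ and $(b',h)$ are tame, so is $(b,h)$.*

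(c) *A pair is tame if it is tame on both parts of a partition of its domain into two infinite sets.*

(d) *If $F$ is increasing and $(F,\mathrm{id})$ is tame, then so is $(F^{(j)},\mathrm{id})$ for every iterate $F^{(j)}$, $j\ge1$.*

(e) *If $(2^{2^l},2^{l^2})$ is tame, so is $(2^{k^2},k)$.*

*Proof.* For (a), code $x{\restriction}\iota^{-1}\{l\}$ by a number below $b'(l)$. For (b), first localise $x$ by some $\varphi\in\mathcal S(b,b')$, and then localise the position of $x(k)$ in $\varphi(k)$. For (c), glue two slaloms. For (d), the pair $(F^{(j+1)},F^{(j)})$ is tame by (a), so (b) and induction apply.

For (e), let $R(l)=2^{2^{3(l+1)^2}}$. By (a) with $\iota(l)=3(l+1)^2$, the pair $(R(l),2^{2^l})$ is tame. By (b), so is $(R(l),2^{l^2})$. Now use (a) with $\iota(k)=l$ for $2^{l^2}\le k<2^{(l+1)^2}$. □

The category argument in the next lemma follows the pattern of Bartoszyński's argument for the null ideal (see [BJ95, Section 2.3]).

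**Lemma 2.4.** *Let $f$ be increasing. There are maps $x\mapsto X_x$ from $\prod_l2^{f(2^l)}$ to $\mathcal I_f$, and $Y\mapsto\varphi_Y$ from $\mathcal I_f$ to $\mathcal S(2^{f(2^l)},2^{l^2})$, such that $X_x\subseteq Y$ implies $x\in^*\varphi_Y$.*

*Proof.* View $x(l)$ as a binary string of length $f(2^l)$. For a string $u$ of length $l\ge2$, let $s_x(u)$ be $u^\frown x(l)$ padded with zeros to length $f(2^{l^2})$. This is possible since $l+f(2^l)\le f(2^l+l)$. Listing the $s_x(u)$ in order of $|u|$ gives an $f$-fine sequence $\sigma$, because $s_x(u)$ has index below $2^{|u|+1}$. Put $X_x=[\sigma]_\infty$.

Given $Y$, choose an $f$-fine $\tau$ with $Y\subseteq[\tau]_\infty$. Let $\varphi_Y(l)$ consist of the strings which occupy the positions $[l,l+f(2^l))$ in some $\tau(k)$ with $k<2^{l^2}$.

Assume $X_x\subseteq Y$. Choose $k_0\ge1$ with $|\tau(k)|\ge f(k^2)\ge k^2$ for $k\ge k_0$. The closed set $2^\omega\setminus\bigcup_{k\ge k_0}[\tau(k)]$ has positive measure. Let $K$ be the support of the measure restricted to it. As $K\cap X_x=\emptyset$, the Baire category theorem gives a string $u_0$ such that $K\cap[u_0]$ is non-empty and misses $[s_x(u)]$ for all sufficiently long $u$. Let $\varepsilon>0$ be the measure of $K\cap[u_0]$.

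Let $l$ be large. At least $\varepsilon2^l$ strings $u\supseteq u_0$ of length $l$ satisfy $[u]\cap K\ne\emptyset$. Each $\tau(k)$ with $k\ge k_0$ is compatible with at most one of them, since it is an initial segment of none. So one such $u$ is incompatible with all $\tau(k)$ for $k_0\le k\le2^{2l/3}$.

The cylinder $[s_x(u)]$ misses $K$, so the sets $[\tau(k)]$ with $k>2^{2l/3}$ cover it up to a null set. Write $z=2^{l^2}$. The sets with $k\ge z$ have total measure at most $2^{1-f(z^2)}$, which is less than the measure $2^{-f(z)}$ of the cylinder. Hence some $\tau(k)$ with $2^{2l/3}<k<z$ is compatible with $s_x(u)$. Its length is at least $f(k^2)\ge f(2^l+l)\ge l+f(2^l)$. Therefore $x(l)\in\varphi_Y(l)$. □

**Theorem 2.5.** *For every increasing $f$,*
$$\operatorname{add}(\mathcal I_f)=\min\{\mathfrak b,\mathfrak v^\forall_{2^f,\mathrm{id}}\},\qquad\operatorname{cof}(\mathcal I_f)=\max\{\mathfrak d,\mathfrak c^\forall_{2^f,\mathrm{id}}\}.$$

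*Proof.* Put $F=2^f$. First let $(\lambda,\lambda')=(\operatorname{add}(\mathcal I_f),\operatorname{cof}(\mathcal I_f))$. Kamo and Osuga [KO08] proved $\lambda\le\mathfrak b$ and $\mathfrak d\le\lambda'$. By Lemma 2.4, $(F(2^l),2^{l^2})$ is tame. Hence so are $(F(l),2^{l^2})$ and $(2^{2^l},2^{l^2})$. By Lemma 2.3(e) and (b), $(F,\mathrm{id})$ is tame.

The other direction is a variant of [CM19, Theorem 3.12]. Let $\lambda,\lambda'$ now be the right-hand sides. Call $e\le\mathrm{id}$ *slow* if it is non-decreasing and unbounded. For slow $e$, put $L_e(k)=f(k^{e(k)})$. Since $2^{L_e}\le^*F^{(3)}$, the pair $(2^{L_e},\mathrm{id})$ is tame.

For $\varphi\in\mathcal S(2^{L_e},\mathrm{id})$, let $Y_{e,\varphi}$ be the set of reals which extend a string in $\varphi(k)$ for infinitely many $k$. Listing $k$ strings for each $k$ shows that $Y_{e,\varphi}\in\mathcal I_f$, as the strings from $\varphi(k)$ get indices below $k^2$.

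Each $f$-fine $\sigma$ has a slow $e_\sigma$ with $|\sigma(k)|\ge L_{e_\sigma}(k)$ for almost all $k$. If $e\le^*e_\sigma$ and $\varphi$ localises $k\mapsto\sigma(k){\restriction}L_e(k)$, then $[\sigma]_\infty\subseteq Y_{e,\varphi}$. Fewer than $\mathfrak b$ slow functions have a common slow $\le^*$-lower bound, and there is a coinitial family of $\mathfrak d$ slow functions. Thus $\operatorname{add}(\mathcal I_f)\ge\lambda$ and $\operatorname{cof}(\mathcal I_f)\le\lambda'$. □

In particular, $\operatorname{add}(\mathcal I_f)\le\operatorname{add}(\mathcal I_{\mathrm{id}})$ and $\operatorname{cof}(\mathcal I_{\mathrm{id}})\le\operatorname{cof}(\mathcal I_f)$, as was already shown in [CM19]. Since $\mathcal I_g\subseteq\mathcal I_{\mathrm{id}}$, we get, for all increasing $f,g$,
$$\operatorname{add}(\mathcal I_f)\le\operatorname{cov}(\mathcal I_g),\qquad\operatorname{non}(\mathcal I_g)\le\operatorname{cof}(\mathcal I_f),\qquad\operatorname{add}(\mathcal I_f)\le\operatorname{cof}(\mathcal I_g).\tag{2.1}$$

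## 3. The Parameters and the Frame

### 3.1. A partition lemma

A *morphism* from $[B]^{\le h}$ to $[B']^{\le h'}$ is a pair of maps $\gamma\colon B'\to B$ and $j\colon[B]^{\le h}\to[B']^{\le h'}$ with $\gamma^{-1}[t]\subseteq j(t)$ for all $t$. Morphisms can be composed.

**Lemma 3.1.** *Let $g,h,B,C$ be positive integers with $gh<B$. There are arbitrarily large $h'$, and $B'>gh'$, such that every $C$-colouring of $[B']^{\le h'}$ is constant on $\operatorname{ran}j$ for some morphism $(\gamma,j)$ from $[B]^{\le h}$.*

*Proof.* Let $p=h/B<p'<1/g$, let $\delta=1/\binom Bh$, and put $h'=\lfloor p'B'\rfloor$. Let $Y\subseteq B'$ contain each point independently with probability $p$. For all large $B'$ we have $\Pr(|Y|>h')<\delta^C$.

Let $\mathcal D_i$ be the downward closure of the $i$-th colour class. The events $Y\notin\mathcal D_i$ are increasing, and their intersection is the event $|Y|>h'$. By Harris' inequality [Har60], increasing events in a product measure are positively correlated. So $\prod_{i<C}\Pr(Y\notin\mathcal D_i)<\delta^C$, and $\Pr(Y\notin\mathcal D_i)<\delta$ for some $i$.

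Choose $\gamma\colon B'\to B$ uniformly at random. For $|t|=h$, the set $\gamma^{-1}[t]$ is distributed as $Y$. Hence some $\gamma$ satisfies $\gamma^{-1}[t]\in\mathcal D_i$ for all such $t$, and then for all smaller $t$. Let $j(t)$ be a superset of $\gamma^{-1}[t]$ of colour $i$. □

### 3.2. The parameters

Partition $\omega$ into consecutive intervals $\Lambda_n$ of size $n+1$. We call $m\in\Lambda_n$ a *sublevel* of the *level* $n$ and write $n(m)=n$. Put $c(k)=2^{2^k}$.

We recursively define functions $d,g,h,b,H,a$ and sets $T_m=[B_m]^{\le h_m}$, writing $P_m=\prod_{m'<m}|T_{m'}|$ and $a(-1)=0$. At level $n$, first put
$$d(n)=2+a(n-1)+nP_{\min\Lambda_n}+n2^{na(n-1)},\qquad g(n)=\Big(\sum_{l\le n}d(l)\Big)^{n+1}.$$
For $m\in\Lambda_n$, in increasing order, let
$$C_m=2\Big(\prod_{k<mP_m}c(k)\cdot\prod_{l<n}a(l)\Big)^m,$$
and use Lemma 3.1 to choose $h_m,B_m$ such that:

- **(p1)** $h_m\ge\max\{P_m,d(n)\}$ and $B_m>g(n)h_m$;
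- **(p2)** if $m-1\in\Lambda_n$, then every colouring of $T_m$ with $C_m^{P_m}$ colours is constant on the range of a morphism from $T_{m-1}$.

Finally put
$$h(n)=h_{\max\Lambda_n},\quad b(n)=B_{\max\Lambda_n},\quad H(n)=\sum_{l\le n}h(l)\lceil\log_2b(l)\rceil,\quad a(n)=2^{b(n)+g(n)+H(n)}.$$

For infinite $D=\{n_0<n_1<\cdots\}$, write $d_D(j)=d(n_j)$, and likewise for $h,g,b,a$. Let $\langle I_j\rangle,\langle J_j\rangle$ be the interval partitions given by $d_D,g_D$. Define increasing functions
$$f_D(k)=k+H(n_j)\ \ (k\in J_j),\qquad f'_D(k)=k+\max\big(\{0\}\cup\{a(n)\mid n\in D,\ d(n)\le k\}\big).$$
If $k\in I_j$, then $k^j<g(n_j)$. So $k^j\le\max J_j$ and $f_D(k^j)\le g(n_j)+H(n_j)$. It follows that
$$\vec\nu_D=\langle d_D,h_D,g_D,b_D,f_D,a_D\rangle$$
is a block. It also satisfies the additional hypotheses of Lemma 2.2.

**Lemma 3.2.** *Let $F=2^{f'_D}$. Then $\mathfrak v^\forall_{F,\mathrm{id}}\le\mathfrak v^\forall_{a_D,d_D}$ and $\mathfrak c^\forall_{a_D,d_D}\le\mathfrak c^\forall_{F,\mathrm{id}}$. If $(2^k,k)$ and $(a_D,d_D)$ are tame, so is $(F,\mathrm{id})$.*

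*Proof.* The inequalities hold because $a(n)\le F(d(n))$ for $n\in D$.

For the second claim we use Lemma 2.3. By (d) and (a), $(4^{k^2},k)$ is tame. Let $Z=\bigcup_{n\in D}[d(n),a(n))$. Off $Z$ we have $F(k)\le4^k$, so $(F,\mathrm{id})$ is tame there. By (a) and (b), $(4^{a_D^2},d_D)$ is tame. For $n\in D$, the product of $F$ over $[d(n),a(n))$ is at most $4^{a(n)^2}$. So $(F,\mathrm{id})$ is tame on $Z$ by (a), and (c) finishes the proof. □

### 3.3. The frame

Fix $\theta,\mu$ as in Theorem 1.3, and let $\mathcal K$ be the set of regular uncountable cardinals $\le\mu$. The set $S$ consists of the following distinct indices, for $\kappa\in\mathcal K$, $\alpha<\kappa$ and $\xi<\theta$.

| Index | Intended generic object | Width at $n$ |
|---|---|---|
| $\mathrm{pr}_\kappa$ | a set $D_\kappa$ of levels | $1$ |
| $\mathrm{lc}_{\kappa,\alpha}$ | a slalom for $\prod b$ on $D_\kappa$ | $h(n)$ |
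| $\mathrm{up}_{\kappa,\alpha,\xi}$ | a slalom for $\prod a$ on $D_\kappa$ | $d(n)$ |
| $\mathrm{all}_\xi$ | a slalom for $\prod c$ on $\omega$ | $n$ |
| $\mathrm{dm}_\xi$ | a set with a dominating enumeration | $1$ |

For $\xi\le\theta$, let $S_\xi$ consist of all pr- and lc-indices, and all other indices with last subscript below $\xi$. Let
$$S^{\kappa,\alpha}=S\setminus\{\mathrm{lc}_{\kappa,\beta},\ \mathrm{up}_{\kappa,\beta,\xi}\mid\alpha\le\beta<\kappa,\ \xi<\theta\}.$$
Every countable subset of $S$ is contained in $S_\xi\cap S^{\kappa,\alpha}$ for all large $\xi<\theta$ and $\alpha<\kappa$.

A *word* is a function $w\colon S\times\omega\to[\omega]^{<\omega}$ with finitely many non-empty values. The words form a monoid $(\Sigma,+,0)$ under pointwise union. We obtain $w|A$ from $w$ by emptying all values at indices outside $A$. Put
$$\Sigma_\xi=\{w\mid w=w|S_\xi\},\qquad\operatorname{pos}(w,s)=\{n\mid w(s,n)\ne\emptyset\},\qquad D_\kappa(w)=\operatorname{pos}(w,\mathrm{pr}_\kappa).$$
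A word is *$N$-legal* if $w(s,n)=\emptyset$ for $n<N$, and $|w(s,n)|$ never exceeds the width in the table.

## 4. Grids and Bigness

**Definition 4.1.** Let $J$ be a finite set of pairs $(\kappa,\alpha)$ with $\alpha<\kappa\in\mathcal K$, and let $N<\omega$. A *$(J,N)$-grid* is a map $\Gamma\colon\prod_{m\in M}T_m\to\Sigma$, where $M\subseteq\omega$ is finite and each $m\in M$ has a *label* $(\kappa_m,\alpha_m)$ with $\alpha_m<\kappa_m\in\mathcal K$, such that:

- **(G1)** every $\Gamma(\bar t)$ is $N$-legal, and $m-N\in\Lambda_{n(m)}$ for $m\in M$;
- **(G2)** $\Gamma(\bar t)|S^{\kappa_m,\alpha_m}$ does not depend on $t_m$; in particular, $D_\kappa(\Gamma):=D_\kappa(\Gamma(\bar t))$ does not depend on $\bar t$;
- **(G3)** for each $m\in M$ there is $\gamma_m\colon b(n(m))\to B_m$ with $\gamma_m^{-1}[t_m]\subseteq\Gamma(\bar t)(\mathrm{lc}_{\kappa_m,\alpha_m},n(m))$ for all $\bar t$;
- **(G4)** for every $\kappa$ and $n\in D_\kappa(\Gamma)$, the labels on $M\cap\Lambda_n$ have first entry $\kappa$, their second entries increase with $m$, and they include all pairs in $J$ with first entry $\kappa$;
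- **(G5)** $D_\kappa(\Gamma)\ne\emptyset$ whenever $(\kappa,\alpha)\in J$.

A set of words is *large* if it includes the range of a $(J,N)$-grid for every $J$ and $N$.

Decreasing $J$ or $N$ weakens the definition of a grid. Note also that (G1) implies $n(m)\ge N$ for $m\in M$.

**Lemma 4.2.** *$\Sigma_0$ is large.*

*Proof.* Choose distinct levels $n_\kappa\ge N+|J|$ for the $\kappa$ occurring in $J$. Label the top sublevels of $n_\kappa$, in order, by the pairs in $J$ with first entry $\kappa$. This defines $M$. By (p2), each $m\in M$ has a morphism $(\gamma_m,j_m)$ from $T_m$ to $T_{\max\Lambda_{n(m)}}$. Let $\Gamma(\bar t)$ have value $\{0\}$ at each $(\mathrm{pr}_\kappa,n_\kappa)$, value $j_m(t_m)$ at each $(\mathrm{lc}_{\kappa_m,\alpha_m},n(m))$, and value $\emptyset$ elsewhere. □

For a map $r$ from words to reals, we write $r_w$ for its value at $w$.

**Lemma 4.3** (bigness)**.** *Let $\Gamma$ be a $(J,N+1)$-grid and $E\subseteq\Sigma$. Let $\mathcal R$ and $\mathcal R'$ be sets of at most $N$ maps from $\Sigma$ to $\prod c$ and to $\prod a$, respectively. There is a $(J,N)$-grid $\Gamma'$ with $\operatorname{ran}\Gamma'\subseteq\operatorname{ran}\Gamma$ such that:*

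(a) *$\operatorname{ran}\Gamma'$ is contained in $E$ or disjoint from $E$;*

(b) *$|\{r_w(k)\mid r\in\mathcal R,\ w\in\operatorname{ran}\Gamma'\}|\le k$ for all $k\ge N$;*

(c) *for $r\in\mathcal R'$, the value $r_{\Gamma'(\bar t)}(n)$ depends only on the $t_m$ with $n(m)\le n$.*

*Proof.* For $m\in M$, let $F_m(\bar t)$ record the following data about $w=\Gamma(\bar t)$:

- whether $w\in E$;
- $r_w{\restriction}mP_m$ for each $r\in\mathcal R$;
- $r_w{\restriction}n(m)$ for each $r\in\mathcal R'$.

Since $N\le m$, the map $F_m$ takes at most $C_m$ values. It determines $F_{m'}$ for $m'<m$.

By downward recursion on $m\in M$, we choose a morphism from $T_{m-1}$ to $T_m$, with second component $j_m$, and restrict $t_m$ to $\operatorname{ran}j_m$. The aim is that $F_m$ then depends only on the coordinates below $m$. When $m$ is reached, $F_m$ already depends only on the coordinates $\le m$. Colour $t\in T_m$ by the function which $F_m$ induces on the coordinates below $m$ when $t_m=t$. There are at most $C_m^{P_m}$ colours, so (p2) provides the morphism.

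Define $\Gamma'(\bar t)=\Gamma(\langle j_m(t_{m-1})\mid m\in M\rangle)$ on $\prod_{m\in M}T_{m-1}$, and give $m-1$ the label of $m$. This is a $(J,N)$-grid; for (G3), compose $\gamma_m$ with the first component of the morphism. Properties (a) and (c) are immediate.

For (b), the value $r_w(k)$ depends only on those old coordinates $m$ with $mP_m\le k$. If there is none, the set in (b) has size at most $N\le k$. Otherwise let $m$ be the largest. Then the size is at most $N\prod_{m'\in M,\,m'\le m}|T_{m'-1}|\le mP_m\le k$. □

## 5. Ultrafilters Upon Ultrafilters

We write $\forall^{\mathcal U}w$ for "for $\mathcal U$-almost all $w$". The space $\beta\Sigma$ of ultrafilters is a compact right topological semigroup under
$$E\in\mathcal U+\mathcal V\iff\forall^{\mathcal U}w\ \forall^{\mathcal V}v\colon w+v\in E.$$
By the Ellis–Numakura lemma, every non-empty closed subsemigroup contains an idempotent (see [HS12]). Let $\mathcal U|\xi$ be the image of $\mathcal U$ under $w\mapsto w|S_\xi$. The map $\mathcal U\mapsto\mathcal U|\xi$ is a continuous homomorphism.

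Call an ultrafilter *rich* if all its members are large. By Lemma 4.3(a), the non-large sets form an ideal. So every filter of large sets extends to a rich ultrafilter.

**Lemma 5.1.** *The rich ultrafilters form a closed subsemigroup of $\beta\Sigma$.*

*Proof.* Closedness is clear. Let $\mathcal U,\mathcal V$ be rich, let $E\in\mathcal U+\mathcal V$, and fix $J,N$. Take a $(J,N)$-grid $\Gamma$ in $\{w\mid\forall^{\mathcal V}v\colon w+v\in E\}$. Let $N'\ge N$ exceed all positions used by its words and all levels of its coordinates. Take a $(J,N')$-grid $\Gamma'$ in
$$\{v\mid\forall w\in\operatorname{ran}\Gamma\colon w+v\in E\}\in\mathcal V.$$
The first grid lives below level $N'$, and the second at levels $\ge N'$. Hence $(\bar t,\bar t')\mapsto\Gamma(\bar t)+\Gamma'(\bar t')$ is a $(J,N)$-grid in $E$. □

**Lemma 5.2.** *Let $\mathcal U$ be rich, and let $r\colon\Sigma\to\prod b$ depend only on $w|S^{\kappa,\alpha}$. Then*
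$$\forall^{\mathcal U}w\ \forall n\in D_\kappa(w)\colon r_w(n)\in w(\mathrm{lc}_{\kappa,\alpha},n).$$

*Proof.* It suffices to find such a word in every large set. By Lemma 4.3, a large set contains a $(\{(\kappa,\alpha)\},1)$-grid $\Gamma$ satisfying (c) for $r$. For $n\in D_\kappa(\Gamma)$, let $m\in\Lambda_n$ have label $(\kappa,\alpha)$.

The value $r_{\Gamma(\bar t)}(n)$ does not depend on any $t_{m'}$ with $m'\ge m$. For $m'\in\Lambda_n$ this follows from (G2) and (G4), and for higher levels from (c). So it takes at most $P_m\le h_m$ values. Let $t_m\in T_m$ be the $\gamma_m$-image of this set of values. Do this for every $n\in D_\kappa(\Gamma)$, and choose the other coordinates arbitrarily. By (G3), $\Gamma(\bar t)$ is as required. □

**Lemma 5.3.** *Let $\xi<\theta$, and let $\mathcal U_\xi\ni\Sigma_\xi$ be rich. There is a rich $\mathcal V_\xi\ni\Sigma_{\xi+1}$ with $\mathcal V_\xi|\xi=\mathcal U_\xi$ which satisfies the following, for all maps $r$ and $u\colon\Sigma\to\omega$ depending only on $v|S_\xi$.*

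- **(V1)** *If $r\colon\Sigma\to\prod a$ also depends only on $v|S^{\kappa,\alpha}$, then $\forall^{\mathcal V_\xi}v\ \forall n\in D_\kappa(v)\colon r_v(n)\in v(\mathrm{up}_{\kappa,\alpha,\xi},n)$.*
- **(V2)** *If $r\colon\Sigma\to\prod c$ has pointwise $\mathcal U_\xi$-limit $r^*$, then $\forall^{\mathcal V_\xi}v\ \forall k<u(v)\colon r_v(k)\in\{r^*(k)\}\cup v(\mathrm{all}_\xi,k)$.*
- **(V3)** *$\forall^{\mathcal V_\xi}v\ \exists l>u(v)\colon\operatorname{pos}(v,\mathrm{dm}_\xi)=\{l\}$.*

*Proof.* Fix finitely many instances of (V1)–(V3) and a set $E\in\mathcal U_\xi$ with $E\subseteq\Sigma_\xi$. Fix $J$, and $N$ exceeding the number of instances. It suffices to find a $(J,N)$-grid of words $v\in\Sigma_{\xi+1}$ which satisfy these instances and $v|S_\xi\in E$.

Shrink $E$ so that $r_w{\restriction}N=r^*{\restriction}N$ for all $w\in E$ and all given instances of (V2). Take a $(J,N)$-grid $\Gamma$ in $E$ which satisfies Lemma 4.3(b) for the maps from (V2), and (c) for those from (V1). Let $l\ge N$ exceed all values of the given maps $u$ on $\operatorname{ran}\Gamma$. Obtain $\Gamma^+(\bar t)$ from $\Gamma(\bar t)$ by adding the following values.

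- At $(\mathrm{dm}_\xi,l)$, put $\{0\}$.
- At $(\mathrm{all}_\xi,k)$, for $N\le k<l$, put the set in Lemma 4.3(b).
- At $(\mathrm{up}_{\kappa,\alpha,\xi},n)$, for $n\in D_\kappa(\Gamma)$, put the set of all $r_{\Gamma(\bar t')}(n)$, where $r$ comes from a given instance of (V1) for $(\kappa,\alpha)$, and $\bar t'$ agrees with $\bar t$ on $\Lambda_n$.

These words satisfy the given instances. By (c), a set of the third kind has size at most $NP_{\min\Lambda_n}\le d(n)$. So the words are $N$-legal.

Only (G2) remains to be checked, and only for sets of the third kind. Suppose $\mathrm{up}_{\kappa,\alpha,\xi}\in S^{\kappa_m,\alpha_m}$. If $m\notin\Lambda_n$, the set is independent of $t_m$ by definition. If $m\in\Lambda_n$, then $\kappa_m=\kappa$ by (G4), so $\alpha<\alpha_m$. Then $S^{\kappa,\alpha}\subseteq S^{\kappa_m,\alpha_m}$, and $r_{\Gamma(\bar t')}$ is independent of $t'_m$ by (G2) for $\Gamma$. □

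Call $E\subseteq\Sigma$ *$\mathcal V$-open* if $\forall w\in E\ \forall^{\mathcal V}v\colon w+v\in E$. For fixed $E$, the set of such $\mathcal V$ is topologically closed and closed under addition.

**Theorem 5.4.** *There are a rich idempotent $\mathcal U$ and ultrafilters $\mathcal V_\xi$, $\xi<\theta$, as in Lemma 5.3 for $\mathcal U_\xi=\mathcal U|\xi$, such that:*

(a) *every $\mathcal V_\xi$-open set whose membership depends only on $w|S_{\xi+1}$ is $\mathcal U$-open;*

(b) *$\forall^{\mathcal U}w\colon\operatorname{pos}(w,\mathrm{dm}_\xi)\ne\emptyset$.*

*Proof.* We construct rich idempotents $\mathcal U_\xi\ni\Sigma_\xi$ for $\xi\le\theta$, with $\mathcal U_\delta|\xi=\mathcal U_\xi$ for $\xi<\delta$. Lemmas 4.2 and 5.1 give $\mathcal U_0$.

Given $\mathcal U_\xi$, choose $\mathcal V_\xi$ by Lemma 5.3. Let $\mathcal U_{\xi+1}$ be an idempotent in the least closed subsemigroup containing $\mathcal V_\xi$. Each of the following properties defines a closed subsemigroup containing $\mathcal V_\xi$, and therefore passes to $\mathcal U_{\xi+1}$:

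- being rich and containing $\Sigma_{\xi+1}$;
- projecting to the idempotent $\mathcal U_\xi$;
- concentrating on words with $\operatorname{pos}(w,\mathrm{dm}_\xi)\ne\emptyset$;
- making every $\mathcal V_\xi$-open set open.

At a limit $\delta$, consider for each $\xi<\delta$ the rich $\mathcal W\ni\Sigma_\delta$ with $\mathcal W|\xi=\mathcal U_\xi$. They form a closed subsemigroup containing $\mathcal U_\xi$, and these semigroups decrease with $\xi$. Choose an idempotent $\mathcal U_\delta$ in their intersection. Finally, let $\mathcal U=\mathcal U_\theta$. □

## 6. The Forcing Construction

### 6.1. The forcing

Assume CH in $V$. Let $\mathbb P$ add $\mu$ Cohen reals and then iterate localisation forcing with finite support for $\theta$ steps. This poset is ccc. In its extension $W=V[G_0]$ we have $\mathfrak c=\mu$, and there are slaloms $\chi_\xi$, $\xi<\theta$, with $|\chi_\xi(k)|\le(k+1)^2$, such that
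$$\text{if }\chi\in W\text{ and }\forall k\ \chi(k)\in[\omega]^{\le k+1},\text{ then }\forall^\infty k\ \chi(k)\subseteq\chi_\xi(k)\text{ for all large }\xi.\tag{6.1}$$
Apply Theorem 5.4 in $W$. From now on, "open" means $\mathcal U$-open.

A *trunk* is a function $\eta\colon A\times\omega\to[\omega]^{<\omega}$ **belonging to $V$**, such that $\operatorname{supp}\eta:=A\subseteq S$ is countable and each $\operatorname{pos}(\eta,s)$ is finite. For trunks, $\subseteq$ denotes inclusion of functions, and $\eta|B$ denotes restriction to $B\times\omega$. The trunk $\eta+w$ is the pointwise union on $A\times\omega$. The set $[\eta]=\{\eta+w\mid w\in\Sigma\}$ is countable. Openness for sets of trunks is defined as for sets of words.

**Definition 6.1.** In $W$, let $\mathbb Q$ consist of the pairs $(\eta,O)$ with $\eta$ a trunk, $\eta\in O\subseteq[\eta]$, and $O$ open. Put $(\eta',O')\le(\eta,O)$ if $\operatorname{supp}\eta\subseteq\operatorname{supp}\eta'$ and $\zeta|\operatorname{supp}\eta\in O$ for all $\zeta\in O'$.

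**Fact 6.2.** *Let $q=(\eta,O)\in\mathbb Q$.*

(a) *If $\zeta\in O$, then $(\zeta,O\cap[\zeta])\le q$.*

(b) *Any two conditions whose trunks are included in a trunk $\zeta$ have a common extension with trunk $\zeta$. In particular, supports can be enlarged.*

(c) *If $E\subseteq\Sigma$ is open and $0\in E$, then $q\wedge E:=(\eta,O\cap(\eta+E))\le q$.*

For (b), use the set of members of $[\zeta]$ whose restrictions lie in the two given open sets. The other parts are immediate.

**Lemma 6.3.** *$\mathbb P*\dot{\mathbb Q}$ is $\aleph_2$-cc.*

*Proof.* Given $\aleph_2$ conditions, we may assume that their first coordinates decide the trunks. By CH and the $\Delta$-system lemma, $\aleph_2$ of these trunks pairwise agree on their common domain. Two of the corresponding first coordinates are compatible. Apply Fact 6.2(b). □

### 6.2. Properness and reading of names

Write $\eta\Vdash^*\phi$ if some condition with trunk $\eta$ forces $\phi$. By Fact 6.2, the set of such $\eta$ is open, and $\eta\Vdash^*\phi$ excludes $\eta\Vdash^*\neg\phi$. A trunk $\eta$ *reads* a name $\dot x$ for a member of $\omega^\omega$ if
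$$\forall\zeta\in[\eta]\ \forall k\ \forall^{\mathcal U}w\ \exists j\colon\ \zeta+w\Vdash^*\dot x(k)=j.$$

**Theorem 6.4.** *$\mathbb P*\dot{\mathbb Q}$ is proper. In $W$, for each $\dot x$, the conditions whose trunks read $\dot x$ are dense in $\mathbb Q$.*

*Proof.* Let $\mathbb T\in V$ be the poset of trunks under reverse inclusion. It is $\sigma$-closed in $V$. We use the following form of Easton's lemma: if $\mathbb P$ forces that $\dot X\subseteq\mathbb T$ is dense and downward closed, then $\{\eta\mid{\Vdash_{\mathbb P}}\,\eta\in\dot X\}$ is dense. To see this, build a descending sequence $\langle\eta_i\rangle$ and an antichain $\langle p_i\rangle$ with $p_i\Vdash\eta_i\in\dot X$, until the antichain is maximal. This takes countably many steps, and any lower bound of the $\eta_i$ works.

In $V$, let $\mathfrak N$ be a countable elementary submodel of a large $H_\lambda$ containing the relevant objects and names. Since $\mathbb P$ is ccc, $\mathfrak N[G_0]\cap V=\mathfrak N$. Let $q\in\mathbb Q\cap\mathfrak N[G_0]$. Choose in $V$ an $\mathfrak N$-generic filter on $\mathbb T\cap\mathfrak N$ containing the trunk of $q$. Its union $\eta^*$ is a trunk with support $A^*=S\cap\mathfrak N$. Let $q^*\le q$ have trunk $\eta^*$. Fix a dense, downward closed $\mathcal D\subseteq\mathbb Q$ in $\mathfrak N[G_0]$.

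*Claim. If $p\in\mathcal D$ has trunk $\rho$ and $p\le(\eta^*,[\eta^*])$, then some member of $\mathcal D\cap\mathfrak N[G_0]$ has its trunk included in $\rho|A^*$.*

Write $\rho|A^*=\eta^*+w$ with $w=w|A^*$, so that $w\in\mathfrak N$. Call a trunk $\eta$ *successful* if $\eta+w$ is the trunk of a member of $\mathcal D$. Let $X$ consist of the trunks $\eta$ with $w=w|\operatorname{supp}\eta$ which are successful or have no successful extension. This set lies in $\mathfrak N[G_0]$ and is dense in $\mathbb T$. It is downward closed by Fact 6.2(b). By Easton's lemma, some $\eta\subseteq\eta^*$ belongs to $X\cap\mathfrak N$.

The trunk $\eta'=\eta\cup\rho|(\operatorname{supp}\rho\setminus\operatorname{supp}\eta)$ extends $\eta$ and satisfies $\eta'+w=\rho$. So it is successful, and hence $\eta$ is successful. By elementarity, $\eta+w$ is the trunk of a member of $\mathcal D\cap\mathfrak N[G_0]$. This proves the claim.

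By the claim and Fact 6.2(b), $q^*$ is $\mathfrak N[G_0]$-generic. Properness follows.

Now let $Y$ be the set of members of $[\eta^*]$ which are trunks of conditions in $\mathcal D$. It is open. By the claim and Fact 6.2, it meets every non-empty open subset of $[\eta^*]$. The set
$$O=\{\zeta\in[\eta^*]\mid\forall^{\mathcal U}w\colon\zeta+w\notin Y\}$$
is open because $\mathcal U$ is idempotent, and it misses $Y$ because $Y$ is open. Thus $O=\emptyset$.

Given $q$ and $\dot x$, choose $\mathfrak N$ with $q,\dot x\in\mathfrak N[G_0]$, and let $\mathcal D$ be the set of conditions deciding $\dot x(k)$. The last paragraph shows that $\eta^*$ reads $\dot x$. □

So $\mathbb P*\dot{\mathbb Q}$ preserves cardinals and cofinalities. It is proper and has a dense subset of size $\mu=\mu^{\aleph_0}$, so it forces $\mathfrak c\le\mu$. Hence it forces $\mathfrak c=\mu$.

**Lemma 6.5.** *Suppose $\eta$ reads $\dot x$ and $\Vdash\dot x\in\prod F$, where $F\in\omega^\omega\cap W$. Then each $\zeta\in[\eta]$ has a unique $x_\zeta\in\prod F$ with $\zeta\Vdash^*\dot x(k)=x_\zeta(k)$ for all $k$. Moreover, $\forall k\ \forall^{\mathcal U}w\colon x_{\zeta+w}(k)=x_\zeta(k)$.*

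*Proof.* Fix $k$, and let $Y_j=\{\zeta'\in[\zeta]\mid\zeta'\Vdash^*\dot x(k)=j\}$. As $F(k)$ is finite, some $j$ satisfies $\forall^{\mathcal U}w\colon\zeta+w\in Y_j$. Then $(\zeta,\{\zeta\}\cup Y_j)$ is a condition. By Fact 6.2(a), every extension of it can be extended so that its trunk restricts to a member of $Y_j$. By (b), it can then be extended to force $\dot x(k)=j$. So $\zeta\Vdash^*\dot x(k)=j$. The last assertion holds because $Y_j$ is open. □

For a $\mathbb Q$-generic $G$ over $W$, let $y$ be the pointwise union of the trunks in $G$, and put $D_\kappa=\operatorname{pos}(y,\mathrm{pr}_\kappa)$.

**Fact 6.6.** *Suppose $q\wedge E\in G$ has trunk $\rho$, and $\eta\subseteq\rho$ is a trunk. Let $\phi$ be a sentence of the forcing language which holds in $W[G]$. Then there is $w\in E$ such that $\rho+w$ is pointwise contained in $y$ and $\eta+w\not\Vdash^*\neg\phi$. We may also require $\rho+w$ to satisfy finitely many given true statements "$j\in y(s,n)$" with $s\in\operatorname{supp}\rho$.*

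Indeed, take a condition in $G$ below $q\wedge E$ which forces $\phi$ and whose trunk satisfies these statements. Its trunk includes $\rho+w$ for some $w\in E$, and Fact 6.2(b) applies.

## 7. Proving the Main Theorem

### 7.1. The generic objects

**Lemma 7.1.** *The following hold in $W[G]$, for every $\kappa\in\mathcal K$.*

(a) *$D_\kappa$ and all $\operatorname{pos}(y,\mathrm{dm}_\xi)$ are infinite. For each $s$, $|y(s,n)|$ respects the width of $s$ for almost all $n$.*

(b) *If $x\in\prod b$, then for all large $\alpha<\kappa$: $\ \forall^\infty n\in D_\kappa\ x(n)\in y(\mathrm{lc}_{\kappa,\alpha},n)$.*

(c) *If $x\in\prod a$, then for all large $\alpha<\kappa$ and $\xi<\theta$: $\ \forall^\infty n\in D_\kappa\ x(n)\in y(\mathrm{up}_{\kappa,\alpha,\xi},n)$.*

(d) *If $x\in\prod c$, then for all large $\xi<\theta$: $\ \forall^\infty k\ x(k)\in\chi_\xi(k)\cup y(\mathrm{all}_\xi,k)$.*

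(e) *If $x\in\omega^\omega$, then for all large $\xi<\theta$ the increasing enumeration of $\operatorname{pos}(y,\mathrm{dm}_\xi)$ dominates $x$.*

*Proof.* (a) By richness and Theorem 5.4(b), for fixed $N,\kappa,\xi$, almost every word is $N$-legal and uses both $\mathrm{pr}_\kappa$ and $\mathrm{dm}_\xi$. So the sets are infinite by Fact 6.2(a). The set $E$ of $0$-legal words is open. If $s$ is in the support of the trunk $\rho$ of $q$, then $q\wedge E$ forces the width bound outside $\operatorname{pos}(\rho,s)$.

For the other parts, take $q_0\in G$ whose trunk $\eta_0$ reads a name $\dot x$ for $x$, and let $A=\operatorname{supp}\eta_0$. Let $\alpha,\xi$ be any ordinals with $A\subseteq S^{\kappa,\alpha}\cap S_\xi$. We argue by density below $q_0$.

Let $q\le q_0$ have a trunk $\rho$ whose support contains the indices under discussion, including $\mathrm{pr}_\kappa$. Put $\eta=\rho|A$. In (b)–(d), write $x_w=x_{\eta+w}$, which depends only on $w|A$. Note that $\mathcal U$ and $\mathcal V_\xi$ agree on properties of $v|A$. In each case we define an open set $E\ni0$ such that $q\wedge E$ forces the conclusion.

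(b), (c) Let $(s,\mathcal V)$ be $(\mathrm{lc}_{\kappa,\alpha},\mathcal U)$ or $(\mathrm{up}_{\kappa,\alpha,\xi},\mathcal V_\xi)$, respectively. Put
$$E=\{w\mid\forall n\in D_\kappa(w)\colon x_w(n)\in w(s,n)\}.$$
Let $w\in E$. For $\mathcal V$-almost all $v$, the reals $x_{w+v}$ and $x_w$ agree on the finite set $D_\kappa(w)$, by Lemma 6.5. Applying Lemma 5.2 or (V1) to $v\mapsto x_{w+v}$, almost all $v$ also satisfy $x_{w+v}(n)\in v(s,n)$ for every $n\in D_\kappa(v)$. So $E$ is $\mathcal V$-open, and hence open, using Theorem 5.4(a) in case (c).

Suppose $q\wedge E$ is in the generic and $n\in D_\kappa\setminus\operatorname{pos}(\rho,\mathrm{pr}_\kappa)$. Fact 6.6 gives $w\in E$ with $n\in D_\kappa(w)$, $x_w(n)=x(n)$ and $w(s,n)\subseteq y(s,n)$. Thus $x(n)\in y(s,n)$.

(d) Enumerate $[\eta_0]$ as $\{\zeta_j\mid j<\omega\}$, and put $\chi(k)=\{x_{\zeta_j}(k)\mid j\le k\}$. This slalom is in $W$ and does not depend on $q$ or $\xi$. By (6.1), it suffices to prove the conclusion with $\chi$ in place of $\chi_\xi$. Let $j(w)$ be least with $\eta+w=\zeta_{j(w)}$, and put
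$$E=\{w\mid\forall k\ge j(0)\colon x_w(k)\in\chi(k)\cup w(\mathrm{all}_\xi,k)\}.$$
Let $w\in E$. The $\mathcal U_\xi$-limit of $v\mapsto x_{w+v}$ is $x_w$. By (V2), $\mathcal V_\xi$-almost all $v$ satisfy
$$x_{w+v}(k)\in\{x_w(k)\}\cup v(\mathrm{all}_\xi,k)\quad\text{for all }k<j(w+v).$$
For $k\ge j(w+v)$ we have $x_{w+v}(k)\in\chi(k)$. So $E$ is $\mathcal V_\xi$-open, hence open. Apply Fact 6.6 as before.

(e) Let $l^w_0<\dots<l^w_{k(w)-1}$ enumerate $\operatorname{pos}(\rho+w,\mathrm{dm}_\xi)$, and put
$$E=\{w\mid\eta+w\Vdash^*\dot x(k)\le l^w_k\text{ whenever }k(0)\le k<k(w)\}.$$
Let $w\in E$. For $\mathcal V_\xi$-almost all $v$, the trunk $\eta+w+v$ retains these finitely many statements and $\Vdash^*$-decides $\dot x(k(w))$. The value decided depends only on $v|A$. By (V3), almost every $v$ adds exactly one position at $\mathrm{dm}_\xi$, above this value and above all earlier positions. So $E$ is $\mathcal V_\xi$-open, hence open.

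Suppose $q\wedge E$ is in the generic and $k\ge k(0)$. Apply Fact 6.6 to the true value of $x(k)$, requiring $\rho+w$ to use the first $k+1$ members of $\operatorname{pos}(y,\mathrm{dm}_\xi)$. The last of them is then $l^w_k$, and $x(k)\le l^w_k$. □

### 7.2. Proof of Theorem 1.3

Work in $W[G]$. Lemma 7.1(e) gives $\mathfrak b=\mathfrak d=\theta$. By parts (a) and (d), the pair $(2^{2^k},2^{k^2})$ is $(\theta,\theta)$-tame. By Lemma 2.3, so is $(2^k,k)$. Theorem 2.5 now gives
$$\operatorname{add}(\mathcal I_{\mathrm{id}})=\operatorname{cof}(\mathcal I_{\mathrm{id}})=\theta.$$

Fix $\kappa\in\mathcal K$ and put $\lambda=\min\{\kappa,\theta\}$, $\lambda'=\max\{\kappa,\theta\}$. We use $\vec\nu_D$ and $f'_D$ for $D=D_\kappa$, and drop the subscript. By Lemma 7.1(a)–(c), $(b,h)$ is $(\kappa,\kappa)$-tame and $(a,d)$ is $(\lambda,\lambda')$-tame. Lemma 2.2 and (2.1) yield
$$\lambda\le\mathfrak v^\forall_{a,d}\le\mathfrak v^\exists_{a,d}\le\operatorname{non}(\mathcal I_f)\le\min\{\mathfrak c^\forall_{b,h},\operatorname{cof}(\mathcal I_{\mathrm{id}})\}\le\lambda,$$
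$$\lambda'\le\max\{\mathfrak v^\forall_{b,h},\operatorname{add}(\mathcal I_{\mathrm{id}})\}\le\operatorname{cov}(\mathcal I_f)\le\mathfrak c^\exists_{a,d}\le\mathfrak c^\forall_{a,d}\le\lambda'.$$
By Lemma 3.2, $\mathfrak v^\forall_{2^{f'},\mathrm{id}}=\lambda$ and $\mathfrak c^\forall_{2^{f'},\mathrm{id}}=\lambda'$. Hence $\operatorname{add}(\mathcal I_{f'})=\lambda$ and $\operatorname{cof}(\mathcal I_{f'})=\lambda'$ by Theorem 2.5. This proves (I) and (II).

Finally, Lemma 2.2 gives $\kappa\le\mathfrak v^\forall_{b,h}\le\mathfrak v^\exists_{b,h}\le\lambda'$ and $\lambda\le\mathfrak c^\exists_{b,h}\le\mathfrak c^\forall_{b,h}\le\kappa$. This proves (III). □

### 7.3. Proof of Theorem 1.4

Here CH is not assumed. With finite conditions, add Cohen functions $\nu_\kappa\colon\omega\to\omega$ and $\pi_{\kappa,\alpha}\colon\omega\to[\omega]^{<\omega}$ for $\alpha<\kappa\in\mathcal K$. Let $V^{\kappa,\alpha}$ be the extension by all these functions except the $\pi_{\kappa,\beta}$ with $\beta\ge\alpha$. For $r\in V^{\kappa,\alpha}\cap\prod_ja(\nu_\kappa(j))$, put
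$$X(\kappa,\alpha,r)=\big\{j\ \big|\ r(j)\in\pi_{\kappa,\alpha}(j)\in[a(\nu_\kappa(j))]^{\le d(\nu_\kappa(j))}\big\}.$$

*Claim. These sets, together with the sets $\{j\mid\nu_\kappa(j)\ge N\}$, have the finite intersection property.*

Fix a condition $p$, a number $N\ge1$, and at most $N$ triples $(\kappa,\alpha,\dot r)$, where each $\dot r$ is a name in the appropriate subforcing. Choose $j$ not mentioned in $p$. Extend $p$ by giving $\nu_\kappa(j)$ distinct values $n_\kappa\ge N$ for the finitely many relevant $\kappa$.

A *filling* assigns a subset of $a(n_\kappa)$ to each entry $\pi_{\kappa,\alpha}(j)$ belonging to one of the triples. There are finitely many fillings. So we can extend $p$, without touching these entries, so that its union with any filling decides every $\dot r(j)$. The value for $(\kappa,\alpha,\dot r)$ does not depend on the entries $\pi_{\kappa,\beta}(j)$ with $\beta\ge\alpha$.

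Choose the entries in order of decreasing $n_\kappa$, and for each $\kappa$ in order of increasing $\alpha$. Let $\pi_{\kappa,\alpha}(j)$ be the set of values which the names attached to $(\kappa,\alpha)$ take at $j$ under fillings that respect the earlier choices. Among the undetermined entries, only those of levels below $n_\kappa$ matter. So this set has size at most $N2^{Na(n_\kappa-1)}\le d(n_\kappa)$. The resulting condition forces $j$ into all the given sets, which proves the claim.

Extend the family to an ultrafilter $U$ on $\omega$, and force with Laver forcing $\mathbb L(U)$. Its conditions are the trees in $\omega^{<\omega}$ with $U$-large successor sets from the stem on. It is well known to be $\sigma$-centred, and every sentence can be decided without changing the stem. The two-step iteration is ccc and forces $\mathfrak c=\mu$.

Let $\ell$ be the Laver real. Then $\nu_\kappa\circ\ell$ is eventually increasing; let $D_\kappa$ be its range. Up to finitely many values, $\nu_\kappa(\ell(k))\mapsto\pi_{\kappa,\alpha}(\ell(k))$ defines a slalom $\varphi_{\kappa,\alpha}\in\mathcal S(a{\restriction}D_\kappa,d{\restriction}D_\kappa)$.

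Let $\dot x$ be an $\mathbb L(U)$-name for a member of $\prod a$. For all $s\in\omega^{<\omega}$ and $j<\omega$, choose a tree $R_{s,j}$ with stem $s^\frown j$ which forces a value $\dot x(\nu_\kappa(j))=r_s(j)$. For all large $\alpha<\kappa$, every $r_s$ belongs to $V^{\kappa,\alpha}$. Fix such an $\alpha$.

Given any condition, keep only the nodes $t$ such that $j\in X(\kappa,\alpha,r_s)$ and $t\in R_{s,j}$ whenever $s^\frown j\subseteq t$ and $s$ extends or equals the stem. This imposes finitely many $U$-large restrictions at each node, so it gives a condition. That condition forces $\dot x{\restriction}D_\kappa\in^*\varphi_{\kappa,\alpha}$.

Thus each real is localised by a tail of $\langle\varphi_{\kappa,\alpha}\mid\alpha<\kappa\rangle$, and $(a_{D_\kappa},d_{D_\kappa})$ is $(\kappa,\kappa)$-tame. By Lemma 2.2, the block $\vec\nu_{D_\kappa}$ is as required. □

### 7.4. Proof of the Main Theorem

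If a type takes continuum many values, their supremum is $\mathfrak c$. By (2.1), continuum many additivities therefore make every covering number and every cofinality equal to $\mathfrak c$. Likewise, continuum many uniformities make every cofinality equal to $\mathfrak c$. This excludes the three pairs.

As observed in [CKM24, Section 9], continuum many additivities also imply that $\mathfrak b=\mathfrak c$ is a regular limit cardinal. It is then inaccessible in $L$.

If $\mathcal T$ includes none of the three pairs, its Yorioka types lie in $\{\mathrm{cov},\mathrm{non}\}$, $\{\mathrm{cov},\mathrm{cof}\}$ or $\{\mathrm{add},\mathrm{non}\}$. Start from GCH and choose $\mu=\aleph_\mu$ of uncountable cofinality, so that $\mu^{\aleph_0}=\mu=|\mathcal K|$. In the first case use Theorem 1.4. In the second use Theorem 1.3 with $\theta=\aleph_1$, and apply (II) and (III). In the third take $\mu$ inaccessible, use Theorem 1.3 with $\theta=\mu$, and apply (I) and (III). □

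## 8. Discussion

All eight types can simultaneously take at least any prescribed number of values. In Theorem 1.3 it suffices to leave enough regular cardinals both below $\theta$ and between $\theta$ and $\mu$.

For $\kappa=\aleph_1$, part (III) covers $\prod b$ by $\aleph_1$ many $F_\sigma$ sets of measure zero. Hence our models satisfy $\operatorname{cov}(\mathcal M)=\operatorname{cov}(\mathcal N)=\aleph_1$, while $\mathfrak b=\theta$ is an arbitrary regular uncountable cardinal.

Bartoszyński's theorem [BJ95, Theorem 2.3.9] states that $\operatorname{add}(\mathcal N)=\mathfrak v^\forall_{\omega,\mathrm{id}}$ and $\operatorname{cof}(\mathcal N)=\mathfrak c^\forall_{\omega,\mathrm{id}}$. Every bounded family of reals lies, modulo finite changes, in some $\prod2^f$. So Theorem 2.5 gives, in ZFC,
$$\min_f\operatorname{add}(\mathcal I_f)=\operatorname{add}(\mathcal N),\qquad\sup_f\operatorname{cof}(\mathcal I_f)=\operatorname{cof}(\mathcal N).$$
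This identifies the cardinals minadd and supcof of [CKM24, Figure 1].

Two features of [CKM24] are not retained: our posets are not $\omega^\omega$-bounding, and the values we prescribe are regular. Additivities are always regular, but the following remains open here.

**Question 8.1.** *Can singular values also be prescribed for continuum many cofinalities of Yorioka ideals?*
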